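\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemat}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KL}{\mathrm{KL}}

\title{On the common subsystems of Vilenkin and trigonometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Gamma,\Gamma'$ be discrete abelian groups, whose elements we regard as characters of the compact duals $G,G'$. Norms on compact groups are taken with respect to the normalized Haar measure. We ask how large a set of characters of $G$ can be if it is equivalent to a set of characters of an essentially different group $G'$. The terminology is adapted from [CW].

\begin{defi}
A set $E\subset\Gamma$ is $K$-representable in $\Gamma'$ in the $L^p$ norm if there is an injection $\sigma:E\to\Gamma'$ such that, for all finitely supported complex sequences $(a_x)$,
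$$K^{-1}\Big\|\sum_{x\in E}a_x x\Big\|_p\le\Big\|\sum_{x\in E}a_x\sigma(x)\Big\|_p\le K\Big\|\sum_{x\in E}a_x x\Big\|_p .$$
\end{defi}

The main theorem assumes nothing about the structure of $E$ or $\sigma$.

\begin{thm}
For every integer $r\ge2$ there is $C=C(r)$ with the following property. Suppose that $r\Gamma=0$ and that $R=|\{y\in\Gamma':ry=0\}|$ is finite. Let $1\le p\le\infty$ and $K\ge2$. If $E\subset\Gamma$ is $K$-representable in $\Gamma'$ in the $L^p$ norm, then for every finite subgroup $V\subset\Gamma$,
$$|E\cap V|\le R^{C}\,|V|^{C/p}\Big(2+\frac{\log|V|}{\log K}\Big)^{C\log K}.$$
\end{thm}

We have $R=1$ when $\Gamma'=\Z$, and also when $\Gamma'$ has finite exponent coprime to $r$. In the uniform norm a common subsystem therefore has at most a fixed power of $\log|V|$ elements in $V$, as does a Rademacher chaos of finite order. The next theorem shows that the estimate is sharp. It also restates the result for the quotient $A(E)$ of the Fourier algebra $A(\Gamma)$, obtained by restricting functions to $E$.

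\begin{thm}
(a) Let $p$ be an even integer or $\infty$, and let $4\le K\le2^{n/2}$. Let $N(n,p,K)$ be the largest size of a subset of the first $2^n$ Walsh functions which is $K$-representable in the trigonometric system in the $L^p$ norm. Then, up to absolute constant factors,
$$\log N(n,p,K)\asymp\frac np+\log K\cdot\log\Big(2+\frac n{\log K}\Big).$$

(b) Let $\Gamma,\Gamma'$ be as in Theorem 1, and let $E\subset\Gamma$, $F\subset\Gamma'$. If the algebras $A(E)$ and $A(F)$ are isomorphic, then there is $d$ such that $|E\cap V|\le(2+\log|V|)^d$ for all finite subgroups $V\subset\Gamma$.

(c) If $F\subset\Z$ is $K$-representable in the uniform norm in a group of exponent $r$, where $K\ge2$, then $|F\cap[-N,N]|\le(K\log N)^{C(r)\log K}$ for all $N\ge3$.
\end{thm}

Pe\l czy\'nski [P] asked whether some rearrangement makes the Walsh system equivalent in $L^p$, $p\ne2$, to the trigonometric system. Hinrichs and Wenzel [HW] excluded many rearrangements. Wojciechowski [W] gave the negative answer for $p=1,\infty$, and Sanders [Sa] for the other exponents. Czuro\'n and Wojciechowski [CW] compared bounded Vilenkin systems with one another in $L^1$, and their bounds were improved in [Sa].

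These results concern whole groups of characters or, in [Sa], sets whose span is well complemented in $L^1$. As Sanders points out, they cannot hold for arbitrary infinite subsystems, because lacunary exponentials are equivalent to the Rademacher functions. The tensor algebras of Varopoulos [V] give larger examples. For isomorphic restriction algebras of compact sets see [M], [Sc]. Theorem 1 says that in the uniform norm the tensor examples already have the largest possible order of growth. I know of no earlier bound of this kind for general subsystems.

The proof is a descent. We show that a proportion $K^{-C}|V|^{-C/p}$ of $E\cap V$ lies in a subgroup of order at most $|V|^{1/2}$, and then repeat. It relies on three results from additive combinatorics. Below, $H$ is Shannon entropy and $I$ is mutual information. We put $d[X;Y]=H(X'-Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies of $X,Y$. The quotient map modulo a subgroup $V$ is denoted by $\pi_V$.

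\begin{thm}[Gowers--Green--Manners--Tao, {[GGMT2, Theorem 1.3]}]
Let $X,Y$ take values in a finite group $\Gamma$ with $r\Gamma=0$. There is a subgroup $V$ whose uniform distribution $U_V$ satisfies $d[X;U_V]\le C(r)\,d[X;Y]$.
\end{thm}

Since $H(X-U_V)=H(\pi_VX)+\log|V|\ge H(X)$, both $H(\pi_VX)$ and $\log|V|-H(X)$ are then at most $2C(r)\,d[X;Y]$.

For a subset $A$ of a finite abelian group let $m(A)$ be its density, and let $e(A)=\|1_A*1_A\|_2^2=\sum|\widehat{1_A}|^4$.

\begin{thm}[Balog--Szemer\'edi--Gowers]
(a) If $e(A)\ge m(A)^3/D$ with $D\ge1$, then there is $B\subset A$ with $m(B)\ge(2D)^{-C}m(A)$ whose $(r+1)$-fold sumset has density at most $(2D)^Cm(B)$. Here $C=C(r)$.

(b) If $Z_1+Z_2+Z_3=0$, then the average over $z\sim Z_1$ of $d[(Z_2|Z_1=z);(Z_3|Z_1=z)]$ is at most $I(Z_1;Z_2)+I(Z_1;Z_3)+I(Z_2;Z_3)$.
\end{thm}

Part (a) includes Pl\"unnecke's inequality; see [TV, Theorem 2.31 and Corollary 6.26]. Part (b) is [GGMT1, Lemma A.2].

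\begin{thm}[Chang, {[Ch]}]
If $A$ is a nonempty subset of a finite abelian group, then the characters $x$ with $|\E_{w\in A}x(w)|\ge\delta$ lie in a subgroup generated by $O(\delta^{-2}\log(2/m(A)))$ elements.
\end{thm}

{\bf Remark.} Theorem 1 has no content for $p\le C$, and I do not determine the best value of $C$. I also do not know whether a common subsystem in the uniform norm must have the structure, and not only the growth, of a chaos of finite order.

\section{Auxiliary Results}

All groups in this section are finite, and $r\Gamma=0$. Constants $c,C$ depend only on $r$ and may change from line to line. Logarithms are natural.

Call a function $f$ on $G\times G'$ \emph{balanced} if the mean of $|f|$ over each row and each column is at most $1$. Convolutions of balanced functions are balanced. The first lemma is a flattening lemma in the style of [BG]. The use of dilation by $r$ together with Pl\"unnecke's inequality comes from [Sa].

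\begin{lemat}
Suppose that $rG=0$ and that $ru=0$ has at most $R$ solutions in $G'$. If $f$ is balanced and $\|f\|_\infty\le RM$, then $\|f^{*4}\|_\infty\le CRM^{1-c}$, where $0<c<1$.
\end{lemat}

\begin{proof}
Let $A\subset G\times G'$ be a nonempty set whose rows and columns have density at most $\alpha$. Write $e(A)=\alpha^3/D$. Since $e(A)\le m(A)^3\le\alpha^3$, we have $D\ge1$, $m(A)\ge\alpha/D$ and $e(A)\ge m(A)^3/D$. Theorem 4(a) gives $B\subset A$ with
$$m(B)\ge(2D)^{-C}\alpha,\qquad m(B+\{rb:b\in B\})\le(2D)^C\alpha .$$
Both projections of $B$ have density at least $m(B)/\alpha\ge(2D)^{-C}$. Hence $\{rb:b\in B\}=\{0\}\times B'$, where $B'$ has density at least $(2D)^{-C}/R$ in $G'$. The sumset above thus has density at least $(2D)^{-2C}/R$. It follows that $1\le(2D)^{3C}R\alpha$, that is,
$$e(A)\le2\alpha^3(R\alpha)^c .$$
Apply this to $A_\lambda=\{|f|>\lambda\}$ with $\alpha=1/\lambda$. Since $|f*f|\le|f|*|f|$, Minkowski's inequality gives
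$$\|\widehat f\|_{\ell^4}\le\int_0^{RM}e(A_\lambda)^{1/4}\,d\lambda\le CR^{c/4}(RM)^{(1-c)/4}.$$
Finally, $\|f^{*4}\|_\infty\le\|\widehat f\|_{\ell^4}^4$.
\end{proof}

\begin{lemat}
For every $\varepsilon>0$ there is $C_\varepsilon=C(\varepsilon,r)$ with the following property. If $U,U'$ are independent and identically distributed in $\Gamma$, then some subgroup $V$ satisfies $\log|V|\le C_\varepsilon H(U)$ and
$$H(U\,|\,U-U')\le2H(U\,|\,\pi_VU)+\varepsilon H(U).$$
\end{lemat}

For $r=2$ this is due to Cohen and Zakharov [CZ]. A proof for all $r$ is in the Appendix.

The remaining lemmas concern random walks. For a function $\mu$ on $\Gamma$ put $\widehat\mu=\sum_x\mu(x)x$. The norm $\|\widehat\mu\|_t$ increases with $t$. For even $t$, expanding the power shows that
\begin{equation}\label{maj}
|\mu|\le\mu'\quad\Longrightarrow\quad\|\widehat\mu\|_t\le\|\widehat{\mu'}\|_t .
\end{equation}
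In particular, symmetrizing a probability measure loses at most a factor $2$ in this norm.

Fix a symmetric probability measure $\nu$ on $\Gamma$, and write $\KL$ for relative entropy. For $X$ with values in the support of $\nu$, put
$$D(X|T)=\E\,\KL\big(\mathrm{law}(X|T)\,\|\,\nu\big)=\E\log\frac1{\nu(X)}-H(X|T).$$
For tuples we use the product measure in place of $\nu$. Then
$$D(X|T,T')=D(X|T)+I(X;T'|T),\qquad I(X;T)\le D(X|T).$$

Suppose that $t$ is even and $\|\widehat\nu\|_t\ge e^{-L}$, which means that $\nu^{*t}(0)\ge e^{-tL}$. The \emph{bridge} is the sequence $X_1,\dots,X_t$ of independent samples from $\nu$ conditioned to have sum $0$. Put $S_i=X_1+\dots+X_i$ and $d_i=D(X_i|X_{i+1},\dots,X_t)$. By exchangeability $d_1\ge\dots\ge d_t\ge0$. By the chain rule,
\begin{equation}\label{g}
g(i):=d_1+\dots+d_i=D(X_1,\dots,X_i|X_{i+1},\dots,X_t)=\E\log\frac1{\nu^{*i}(S_i)} .
\end{equation}
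Thus $H(S_i)\le g(i)\le g(t)\le tL$.

We first show that, after passing to a quotient, $t$ can be divided by any constant while $L$ grows only by an absolute factor.

\begin{lemat}
Let $0<\varepsilon<1$ and $L\ge1$, and let $t\ge4\varepsilon^{-2}$ be even. If $\|\widehat\nu\|_t\ge e^{-L}$, then there is a subgroup $V$ with
$$\log|V|\le4\varepsilon^{-1}C_\varepsilon tL,\qquad\|\widehat{\pi_V\nu}\|_{\varepsilon t}\ge e^{-32L}.$$
\end{lemat}

\begin{proof}
For a random pair $(U,W)$ with $X=W-U$ in the support of $\nu$, and for $q\ge1$, put
$$\Phi_q(U,W)=\frac{D(X|U)+D(X|W)}2+\frac{H(U)+H(W)}{2q}.$$
Let $\beta=\frac12+\frac1{2q}$, and let $p_U,p_W$ be the laws of $U,W$. The sum
$$\sum_{u,w}\nu(w-u)\,p_U(u)^\beta p_W(w)^\beta$$
is at most $\|\widehat\nu\|_q$ by the H\"older and Hausdorff--Young inequalities. It is at least $e^{-\Phi_q(U,W)}$ by Jensen's inequality for the law of $(U,W)$. Therefore
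\begin{equation}\label{phi}
-\log\|\widehat\nu\|_q\le\Phi_q(U,W).
\end{equation}

\emph{An extremal pair.} Call a pair symmetric if $(U,W)$ and $(W,U)$ have the same law. Swapping the entries with probability $1/2$ makes any pair symmetric and increases $\Phi_t$ by at most $1/t$. Put $\tau=\varepsilon/(C_\varepsilon t)$ and minimize
$$\Phi_t(U,W)+\tau\log|V|$$
over all subgroups $V$ and all symmetric pairs in $\Gamma/V$, with reference measure $\pi_V\nu$. The minimum exists by compactness.

For the pair $(S_{t/2},S_{t/2+1})$ from the bridge, both divergences are at most $d_{t/2}\le2L$ and both entropies are at most $tL$. Hence the minimum is at most $4L$. This gives the bound on $|V|$, and also
$$D:=D(X|U)=D(X|W)\le4L,\qquad H(U)\le4tL .$$
From now on we write $\Gamma,\nu$ for $\Gamma/V,\pi_V\nu$.

\emph{The extremal pair has almost no subgroup structure.} Let $U_0,U_1,\dots$ be the stationary Markov chain in which each $(U_b,U_{b+1})$ has the law of $(U,W)$, and put $\xi_b=U_b-U_{b-1}$. Choose $Z$, conditionally independent of the chain given $U_0$, so that $(U_0,Z)$ has the law of $(U,X)$. Let $V_z$ be the subgroup given by Lemma 2 for the law of $U$ conditioned on $X=z$. Write
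$$\pi=\pi_{V_Z},\qquad\Delta=H(U_0|\pi U_0,Z).$$
Note that $\tau\,\E\log|V_Z|\le4\varepsilon L$.

We have $I(U_0,Z;\xi_1,\dots,\xi_b)\le D(\xi_1,\dots,\xi_b|U_0,Z)=bD$. Hence
$$H(U_b|\pi U_b,Z)\ge H(U_0|\pi U_0,Z,\xi_1,\dots,\xi_b)\ge\Delta-bD,$$
and so $H(\pi U_b|Z)\le H(U)-\Delta+bD$. By the Markov property,
$$D(\xi_{b+1}|U_b,Z)=D,\qquad D(\xi_{b+1}|U_{b+1},Z)=D+I(U_b;Z)-I(U_{b+1};Z).$$
The last differences telescope, with sum at most $I(U_0;Z)=I(U;X)\le D$. Passing to the quotient by $V_Z$ does not increase these divergences.

Let $B=\lceil1/\varepsilon\rceil$. Compare the minimizer with the symmetrized law of $(\pi U_b,\pi U_{b+1})$ given $Z=z$, and average over $z$ and $0\le b<B$. We obtain
$$D+\frac{H(U)}t\le D+\frac D{2B}+\frac{H(U)-\Delta+BD+1}t+4\varepsilon L .$$
Since $t\ge4\varepsilon^{-2}$, this gives $\Delta\le9\varepsilon tL$.

\emph{Passing to a fibre.} Let $U'$ be a conditionally independent copy of $U$ given $X$. Put $W'=U'+X$ and $Y=U-U'=W-W'$. By the choice of the subgroups $V_z$,
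$$H(U|Y,X)\le2\Delta+\varepsilon H(U)\le22\varepsilon tL .$$
Moreover,
$$D(X|U,Y)=D+I(X;U'|U)\le D+I(X;U')\le2D\le8L,$$
$$H(U|Y)=H(U|Y,X)+I(U;X|Y)\le22\varepsilon tL+8L\le24\varepsilon tL .$$
The same two bounds hold with $W$ in place of $U$. Apply \eqref{phi} with $q=\varepsilon t$ to the conditional laws of $(U,W)$ given $Y$, and average. This yields $-\log\|\widehat\nu\|_{\varepsilon t}\le8L+24L$.
\end{proof}

The next lemma makes the opposite exchange: it lowers $L$ and doubles $t$. Conditioning an exchangeable sequence until it is nearly independent is the idea behind finite de Finetti theorems (cf. [GK]). Put $\kappa=432$ and $\theta=2^{-\kappa}$.

\begin{lemat}
Let $L\ge2$ and let $t$ be divisible by $2^\kappa$. If $\|\widehat\nu\|_t\ge e^{-L}$, then there is a symmetric probability measure $\nu'\le e^{21L}\nu$ with $\|\widehat{\nu'}\|_{2t}\ge e^{-(1-\theta/2)L}$.
\end{lemat}

\begin{proof}
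We may assume that $\nu'=\nu$ does not work. Consider the bridge. If $i+j=t$, the law of $S_i$ is $q=\nu^{*i}\nu^{*j}/\nu^{*t}(0)$. By \eqref{g} and Jensen's inequality,
$$g(i)-g(j)-g(t)=\E\log\frac{\nu^{*j}(S_i)^2}{q(S_i)}\le\log\sum_y\nu^{*j}(y)^2\le2j\log\|\widehat\nu\|_{2t}.$$
Taking $i=\theta t$ we get
$$g(\theta t)\le2tL-2(1-\theta)(1-\theta/2)tL\le3\theta tL .$$
The ratio $g(i)/i$ is nonnegative and nonincreasing. So one of the $\kappa$ numbers $i=\theta t,2\theta t,4\theta t,\dots,t/2$ satisfies $g(i)/i-g(2i)/(2i)\le3L/\kappa$. For this $i$,
$$d_i\le g(i)/i\le3L,\qquad g(i)-id_i\le2g(i)-g(2i)\le6iL/\kappa .$$

Condition on $(X_{i+1},\dots,X_t)$. Let $P$ be the conditional law of $(X_1,\dots,X_i)$, and let $\lambda$ be its common marginal. The means of $\KL(\lambda\|\nu)$ and $\KL(P\|\lambda^{\otimes i})$ are $d_i$ and $g(i)-id_i$. By Markov's inequality we can fix the conditioning so that
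$$\KL(\lambda\|\nu)\le9L,\qquad\KL(P\|\lambda^{\otimes i})\le18iL/\kappa .$$
Under $P$ the sum of the coordinates is constant.

Let $A=\{x:\lambda(x)\le e^{20L}\nu(x)\}$. Since $\sum\lambda\log^+(\lambda/\nu)\le9L+1\le10L$, we have $\lambda(A)\ge1/2$. So $\mu=\lambda(\,\cdot\,|A)$ satisfies $\mu\le e^{21L}\nu$. Under $P$, the number $N$ of coordinates lying in $A$ has mean at least $i/2$. Hence $N\ge i/4$ with probability at least $1/3$.

Now condition further on the positions and values of the coordinates outside $A$. By the chain rule, the divergence of the remaining coordinates from $\mu^{\otimes N}$ has mean at most $18iL/\kappa$. So for some outcome with $N\ge i/4$ it is at most $54iL/\kappa\le NL/2$. These $N$ coordinates have a constant sum $y$, and therefore
$$e^{-NL/2}\le\mu^{*N}(y)\le\|\widehat\mu\|_N^N\le\|\widehat\mu\|_{2t}^N .$$
Let $\nu'$ be the symmetrization of $\mu$. Then $\nu'\le e^{21L}\nu$, and by \eqref{maj} we have $\|\widehat{\nu'}\|_{2t}\ge\frac12e^{-L/2}\ge e^{-(1-\theta/2)L}$.
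\end{proof}

Together these give a statement in the spirit of Chang's theorem and of Bloom's variant [B]. Applied directly, those would bound $\log|V|$ exponentially in $L$. Our descent needs a linear bound.

\begin{lemat}
Let $t,L\ge1$. If $\nu$ is a symmetric probability measure on $\Gamma$ with $\|\widehat\nu\|_t\ge e^{-L}$, then there is a subgroup $V$ with $\log|V|\le CtL$ and $\nu(V)\ge e^{-CL}$.
\end{lemat}

\begin{proof}
Let $a$ be the least integer with $32(1-\theta/2)^a\le1/2$, and put $\varepsilon=2^{-a}$. Increasing $t$ by a bounded factor, we may assume that it is a multiple of $2^{\kappa+2a}$.

If $L\ge4$, apply Lemma 3 once and then Lemma 4 exactly $a$ times. This gives a subgroup $V_1$ and a symmetric probability measure $\nu_1$ on $\Gamma/V_1$ with
$$\log|V_1|\le CtL,\qquad\nu_1\le e^{CL}\pi_{V_1}\nu,\qquad\|\widehat{\nu_1}\|_t\ge e^{-L/2}.$$
Repeat with $L/2,L/4,\dots$ until the parameter drops below $4$. The losses form geometric series, so it remains to treat the case $\|\widehat\nu\|_t\ge\delta:=e^{-4}$.

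In this case one of the two sets $A=\{\pm\widehat\nu\ge\delta/2\}$ has density at least $\delta^t/4$. Since $\sum_x\nu(x)|\E_{w\in A}x(w)|\ge\delta/2$, the set of $x$ with $|\E_{w\in A}x(w)|\ge\delta/4$ has $\nu$-measure at least $\delta/4$. By Theorem 5 it lies in a subgroup of order at most $r^{Ct}$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem 1]
Put $n=\log|V|$ and $k=\log K$. We may replace $\Gamma$ by $V$ and $E$ by $E\cap V$, which we assume nonempty. We may also replace $\Gamma'$ by the subgroup generated by $\sigma(E)$.

\medskip
\emph{Part A. Reduction to the uniform norm and to finite groups.} For $P=\sum_{x\in E}a_xx$ write $TP=\sum a_x\sigma(x)$. Since $|G|=e^n$,
$$\|P\|_\infty\le e^{n/p}\|P\|_p\le Ke^{n/p}\|TP\|_\infty .$$
For $u\in G'$ put $P_u=\sum a_x\sigma(x)(u)\,x$. Then $TP_u$ is a translate of $TP$, so $\|P_u\|_p\le K^2\|P\|_p$. Hence
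$$|TP(u)|=|P_u(0)|\le K^2e^{n/p}\|P\|_\infty .$$

The group $\Gamma'$ is a product of $\Z^d$ and a finite group. Replace $\Z^d$ by $\Z_q^d$, where $q>r$ is a large prime. On the finite dimensional span of $\sigma(E)$ this changes the uniform norm by a factor of at most $2$. So we may assume that $G'$ is finite, that $ru=0$ has at most $R$ solutions in $G'$, and that $\sigma$ is a $K_1$-representation in the uniform norm, where $K_1=2K^2e^{n/p}$.

\medskip
\emph{Part B. Finding a smaller subgroup.} By the Hahn--Banach theorem there are functions $\varphi,\psi$ on $G\times G'$ such that, for all $x\in E$, $w\in G$ and $u\in G'$,
$$x(w)=\E_v\,\varphi(w,v)\sigma(x)(v),\qquad\E_v|\varphi(w,v)|\le K_1,$$
$$\sigma(x)(u)=\E_z\,\psi(z,u)x(z),\qquad\E_z|\psi(z,u)|\le K_1 .$$
Put $f_0=K_1^{-2}\varphi*\overline\psi$. The factor $\varphi$ controls the means of $|f_0|$ over $G'$, and the factor $\overline\psi$ controls those over $G$. So $f_0$ is balanced, and in particular $\|f_0\|_\infty\le e^n$. The characters $\chi_x(w,u)=\overline{x(w)}\,\sigma(x)(u)$ satisfy $\E\varphi\chi_x=\E\overline\psi\chi_x=1$. Hence $\E f_0\chi_x=K_1^{-2}$ for $x\in E$.

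Let $C_0\ge1$ be the constant of Lemma 5, and put $\varepsilon=1/(12C_0)$. Choose $j=j(r)$ with $(1-c)^j\le\varepsilon$, where $c$ comes from Lemma 1. Applying that lemma $j$ times, we find that the balanced function $f=f_0^{*4^j}$ satisfies
$$\|f\|_\infty\le e^s,\qquad\E f\chi_x=e^{-L}\quad(x\in E),$$
where $s=\varepsilon n+\log R+C$ and $L=2\cdot4^j\log K_1\ge1$.

Let $\nu$ be the symmetrization of the uniform distribution on $E$, and let $t$ be the least positive even integer with $t\ge s/L$. Fix $u$. By \eqref{maj}, the $L^t$ norm of $w\mapsto\E_{x\in E}\chi_x(w,u)$ is at most $2\|\widehat\nu\|_t$. The norm of $f(\cdot,u)$ for the conjugate exponent is at most $e^{s/t}\le e^L$. By H\"older's inequality,
$$e^{-L}=\E_{x\in E}\,\E f\chi_x\le2e^L\|\widehat\nu\|_t,$$
so $\|\widehat\nu\|_t\ge e^{-3L}$. Lemma 5 gives a subgroup $V'\subset V$ with
$$\log|V'|\le3C_0tL\le3C_0(s+2L),\qquad\frac{|E\cap V'|}{|E\cap V|}=\nu(V')\ge e^{-3C_0L}.$$
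Thus, for some $C_1=C_1(r)\ge1$,
\begin{equation}\label{step}
\log|V'|\le\frac n4+C_1\Big(k+\log R+\frac np\Big),\qquad|E\cap V|\le e^{C_1(k+n/p)}|E\cap V'| .
\end{equation}

\medskip
\emph{Part C. The descent.} For $p<8C_1$ the theorem is trivial with $C\ge8C_1$. Let $p\ge8C_1$. Then \eqref{step} gives $\log|V'|\le n/2$ whenever $n\ge8C_1(k+\log R)$. The original hypothesis passes to $E\cap V'$ with the same $K$, $p$ and $R$. So we can repeat the step until the logarithm of the order of the subgroup falls below this threshold. There are at most $\log_2(2+n/k)$ steps, and we obtain
$$\log|E\cap V|\le8C_1(k+\log R)+C_1k\log_2(2+n/k)+2C_1n/p .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem 2]
(a) The upper bound is Theorem 1. The lower bound comes from two classical examples.

By the contraction principle, Rademacher and Steinhaus sums with coefficients in any complex Banach space are $2$-equivalent in $L^p$. Also, every finite subset of $\Z^d$ is $2$-representable in $\Z$, by sending the generators to $M,M^2,\dots,M^d$ with $M$ large.

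Put $j=\lfloor\log_2K\rfloor-1$ and take $j$ disjoint blocks of $\lfloor n/j\rfloor$ Rademacher functions. Let $E$ consist of the products containing one function from each block. Replacing the blocks by Steinhaus variables one at a time shows that $E$ is $2^{j+1}$-representable in $\Z$. Hence
$$\log N(n,p,K)\ge j\log\lfloor n/j\rfloor\ge c\log K\cdot\log(2+n/\log K).$$
This suffices when $p\ge n$.

If $p=2h<n$, put $l=\lfloor n/h\rfloor$ and consider
$$E=\{(z,z^3,\dots,z^{2h-1}):z\in\mathbb F_{2^l}\setminus\{0\}\}\subset\Z_2^n .$$
By the BCH bound, any $2h$ or fewer distinct elements of $E$ are linearly independent. So $E$ is isometrically equivalent in $L^p$ to a set of Rademacher functions, and is therefore $4$-representable in $\Z$. This gives $\log N(n,p,K)\ge\log(2^l-1)\ge cn/p$.

(b) The algebras are semisimple, with maximal ideal spaces $E$ and $F$. An isomorphism between them is therefore bicontinuous and induced by a bijection of these sets. Its adjoint shows that $E$ is representable in $\Gamma'$ in the uniform norm, and Theorem 1 applies.

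(c) Let $E$ be the image of $F\cap[-N,N]$, and let $\Lambda\subset E$ be a maximal subset satisfying no nontrivial relation with coefficients $0,\pm1$. Then $E$ lies in the subgroup $V$ generated by $\Lambda$. The Sidon constant of $\Lambda$ is bounded absolutely, so that of the corresponding set of integers is $O(K)$. By the Salem--Zygmund inequality, some polynomial with coefficients $\pm1$ on this set of integers has uniform norm $O(\sqrt{|\Lambda|\log N})$. Hence $\log|V|\le|\Lambda|\log r\le CK^2\log N$. Now apply Theorem 1 to $E$, which is $K$-representable in $\Z$.
\end{proof}

{\bf Remark.} The paper [CW] also separates $\Z_4^{\mathbb N}$ from $\Z_2^{\mathbb N}$. For this pair there is no polynomial bound for subsystems, even modulo the elements of order $2$. For $y\in\{0,1\}^l$ and $d=l(l+1)/2$, match
$$(y,(2y_iy_j)_{i<j})\in\Z_4^d\quad\text{with}\quad(y,(y_iy_j)_{i<j})\in\Z_2^d .$$
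As functions of $y$, the characters of the second group occur among those of the first. Conversely, for an integer linear form $\ell=\ell(y)$,
$$\mathrm i^{\ell}=(-1)^{\ell(\ell-1)/2}\Big(\frac{1+\mathrm i}2+\frac{1-\mathrm i}2(-1)^\ell\Big),$$
and $\ell(\ell-1)/2$ agrees on $\{0,1\}^l$ with an integer quadratic polynomial. So the matching is a $\sqrt2$-representation in the uniform norm. Yet the first set meets $2^l\ge2^{\sqrt d}$ cosets of $2\Z_4^d$.

\section{Appendix}

Here we prove Lemma 2. The plan of improving an extremal ratio, and the passage from subgroups depending on a fibre to a single subgroup, follow Cohen and Zakharov [CZ]. The $r\times r$ array and the variables $Z_1,Z_2,Z_3$ come from [GGMT2].

For a tuple $X=(X_1,\dots,X_r)$ of independent $\Gamma$-valued variables put
$$h(X)=\sum_iH(X_i),\qquad s(X)=h(X)-H\Big(\sum_iX_i\Big)=H\Big(X\,\Big|\,\sum_iX_i\Big).$$
If the pairs $(X_i,T_i)$ are independent and $T=(T_1,\dots,T_r)$, then $h(X|T)$ and $s(X|T)$ denote the averages of these quantities over the conditional laws.

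Call $\eta\ge0$ \emph{admissible} if for every $\delta>0$ there is $C'$ with the following property. For every finite $\Gamma$ with $r\Gamma=0$ and every tuple $X$, some subgroup $V$ satisfies
$$\log|V|\le C'h(X),\qquad s(\pi_VX)\le\eta h(\pi_VX)+\delta h(X).$$
The number $1$ is admissible, and so is the infimum of all admissible numbers. Let $\eta$ denote this infimum. We shall show that $\eta=0$. Lemma 2 then follows by taking $X=(U,-U',0,\dots,0)$, because $s(X)\le s(\pi_VX)+h(X)-h(\pi_VX)$.

Call a variable $Y$ \emph{$\tau$-reduced} if $H(Y|\pi_VY)\le\tau\log|V|$ for all subgroups $V$.

\begin{lemat}
For every $\delta>0$ there is $\tau>0$ with the following property. Suppose that the pairs $(X_i,T_i)$ are independent, that each $X_i$ is $\tau$-reduced, and that $V$ is a subgroup depending on $T$. Then
$$s(X|T)\le\eta\,h(\pi_VX|T)+\delta b,\qquad\text{where } b=h(X)+\E\log|V| .$$
\end{lemat}

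\begin{proof}
For each value of $T$, use the admissibility of $\eta$ in $\Gamma/V$, with error $\delta/3$. We obtain a subgroup $W=W(T)\supset V$ with
$$\E\log|W|\le(C'+1)b,\qquad s(\pi_WX|T)\le\eta h(\pi_VX|T)+\delta b/3 .$$
Put $Y_i=\sum_{j>i}X_j$. By the chain rule,
\begin{equation}\label{chain}
s(X|T)\le s(\pi_WX|T)+\sum_iH(X_i\,|\,X_i+Y_i,\pi_WY_i,T).
\end{equation}

Fix $i$ and let $N=\lceil3r/\delta\rceil$. Take copies $T_i^1,\dots,T_i^N$ of $T_i$, independent of each other and of everything else. Let $\mathcal T$ consist of $T$ and these copies. Let $W^l$ be the value of $W$ when $T_i$ is replaced by $T_i^l$, and put $Q_l=W^1+\dots+W^l$, with $Q_0=0$.

The numbers $a_l=H(\pi_{Q_l}Y_i|\mathcal T)$ are nonincreasing and lie in $[0,b]$. So $a_l-a_{l+1}\le b/N$ for some $l<N$. Put $Q=Q_l$. Interchanging $T_i$ and $T_i^{l+1}$ preserves the joint law of $(Y_i,\mathcal T)$, so $a_{l+1}=H(\pi_{Q+W}Y_i|\mathcal T)$. Hence
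$$H(\pi_QY_i|\pi_WY_i,\mathcal T)\le H(\pi_QY_i|\pi_{Q+W}Y_i,\mathcal T)\le b/N .$$
The variables $X_i+Y_i$ and $\pi_QY_i$ determine $\pi_QX_i$, and $Q$ is independent of $X_i$. So the $i$-th term of the sum in \eqref{chain} is at most
$$b/N+H(X_i|\pi_QX_i,Q)\le b/N+\tau\,\E\log|Q|\le b/N+\tau N(C'+1)b .$$
It remains to take $\tau=\delta/(3rN(C'+1))$.
\end{proof}

\begin{proof}[Proof that $\eta=0$]
Suppose that $\eta>0$. Fix a small $\delta\in(0,\eta)$ and take $\tau$ from Lemma 6. Implied constants below depend only on $r$.

\emph{A reduced tuple which is nearly extremal.} Given a tuple $X$, take $r^3$ independent copies of each entry. They have $O(1)$ linear combinations $\ell$ with coefficients in $\Z_r$. Call $X$ \emph{reduced} if all these combinations are $\tau$-reduced. For any $X$, choose $V$ minimizing
$$\sum_\ell H(\pi_V\ell)+\tau\log|V| .$$
Then $\log|V|=O(h(X)/\tau)$, and $\pi_VX$ is reduced in $\Gamma/V$. Since $\eta-\delta$ is not admissible, there must be a reduced tuple $X$ with $s(X)>(\eta-\delta)h(X)$. In particular $h(X)>0$. We call a tuple \emph{nearly extremal} if it satisfies $s\ge(\eta-O(\delta))h$.

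\emph{Arrays.} Let $(X_{ij})_{i,j\in\Z_r}$ be independent variables, all of whose linear combinations are $\tau$-reduced. Suppose that each column is nearly extremal. Put
$$\Sigma=\sum_{i,j}H(X_{ij}),\quad P_i=\sum_jX_{ij},\quad P'_j=\sum_iX_{ij},\quad Y_i=\sum_jjX_{ij},\quad S=\sum_iP_i .$$
The $i$-th row is determined by the $r$ forms $P_i,Y_i,X_{i2},\dots,X_{i,r-1}$. Let $s_k,h_k$ be the values of $s,h$ for the tuple of $k$-th forms of the rows, conditioned on the preceding forms. Then $\sum_kh_k=\Sigma$, and Lemma 6 with $V=0$ gives $s_k\le\eta h_k+\delta\Sigma$.

The tuple $P'$ of column sums determines the sum of the $k$-th forms, for every $k$. Also $H(P|P')=s_1-I(P;P'|S)$. By the chain rule,
$$(\eta-O(\delta))\Sigma\le H\big((X_{ij})\,\big|\,P'\big)\le\sum_ks_k-I(P;P'|S).$$
Comparing with the upper bounds for the $s_k$, we get
\begin{equation}\label{tight}
I(P;P'|S)=O(\delta\Sigma),\qquad s_k\ge\eta h_k-O(\delta\Sigma)\quad(1\le k\le r).
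\end{equation}
Since $h_1\ge\Sigma/r$, the tuple $P$ of row sums is again nearly extremal.

We apply this three times. First let $X_{ij}$ be a copy of $X_{i+j}$, with indices modulo $r$. This shows that $r$ independent copies $A_1,\dots,A_r$ of $A=X_1+\dots+X_r$ form a nearly extremal tuple. Next let all $X_{ij}$ be copies of $A$. This gives the same conclusion for copies of $B=A_1+\dots+A_r$. Finally let all $X_{ij}$ be copies of $B$. From now on the notation refers to this last array, so $\Sigma\le r^3H(A)$.

\emph{The use of torsion.} Put $P''_k=\sum_{i+j=-k}X_{ij}$. The entries are independent and identically distributed, so \eqref{tight} and relabelling show that any two of $P,P',P''$ have mutual information $O(\delta\Sigma)$ given $S$. Since $r\Gamma=0$, the variables
$$Z_1=\sum_iiP_i,\qquad Z_2=\sum_jjP'_j=\sum_iY_i,\qquad Z_3=\sum_kkP''_k$$
have sum zero. Apply Theorem 4(b) for each value of $S$, and then Theorem 3 for each value of $(S,Z_1)$. We obtain a subgroup $V$ depending on $(S,Z_1)$ with
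$$\E\log|V|=O(\Sigma),\qquad H(\pi_VZ_2|S,Z_1)=O(\delta\Sigma).$$
Both $S$ and $Z_1$ are functions of $P$, and the $Y_i$ are independent given $P$. Therefore
$$H(\pi_VY_i|P)\le H(\pi_VZ_2|P)=O(\delta\Sigma).$$
Lemma 6, applied to the pairs $(Y_i,P_i)$, now gives $s_2=O(\delta\Sigma)$. By \eqref{tight} we conclude that $\eta h_2=O(\delta H(A))$.

On the other hand, conditioning on further summands gives
$$h_2\ge H(Y_0|P_0)\ge H(X_{01}|X_{00}+X_{01})\ge H(A_1|A_1+\dots+A_r).$$
The last quantity is at least $s(A_1,\dots,A_r)/r\ge(\eta-O(\delta))H(A)$. Since $H(A)>0$, we obtain $\eta^2=O(\delta)$. This is false for small $\delta$, so $\eta=0$ and Lemma 2 is proved.
\end{proof}

\end{document}
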